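\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\G{{\mathbb G}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\ind#1{{\mathbf 1}_{\{#1\}}}
\DeclareMathOperator{\Var}{Var}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hypo}{Hypothesis}

\begin{document}

\title{Stochastic Local Intensity Loss Models with an Arbitrary Factor:\\
Uniqueness, an Exact Existence Criterion\\ and a Central Limit Theorem}
\author{Claude}
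\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a Stochastic Local Intensity (SLI) model, the number of defaults $X$ jumps at the rate $\lambda(t,X_{t-})f(Y_{t-})/\E[f(Y_{t-})|X_{t-}]$. \citet{ALL} proved that this non-linear equation is well posed when $f$ is continuous, bounded and bounded away from zero. We show that uniqueness holds for every Borel function $f\ge0$, and we give a necessary and sufficient condition for the existence of a solution for all local intensities~$\lambda$. The condition holds for every positive continuous $f$, even when $f(Y_t)$ has infinite mean. We then prove that the interacting particle system converges in total variation whenever a solution exists. Under a second moment condition, it satisfies a central limit theorem for all square integrable path functionals. This was left open by these authors even for bounded~$f$.

\medskip
\noindent{\bf Keywords:} Stochastic local intensity model, Markovian projection, Comparison principle, Interacting particle systems, Central limit theorem.\\
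{\bf AMS classification:} 91G40, 60G55, 60K35, 60F05
\end{abstract}

\section{Introduction}

The local volatility model of \citet{Dupire} reproduces the prices of European options. The theorem of \citet{Gyongy} suggests how to add a stochastic variance without spoiling this fit: divide it by its conditional expectation given the stock. The resulting equation is singular, and its well-posedness has been obtained under restrictions on the variance or on the initial law, see \citet{JZ} and \citet{LSZ}. Recently, \citet{Mustapha} proved existence for an independent variance with values in a compact subset of $(0,\infty)$, and uniqueness when the ratio of its extreme values is at most $e^\pi$.

We study the counterpart of this problem in credit risk. Fix a maturity $T$, and let $X_t\in\cL_M=\{0,\dots,M\}$ count the defaults in a basket of $M$ names. We call \emph{local intensity} a Borel function $\lambda:[0,T]\times\cL_M\to\R_+$ which is integrable in time and satisfies $\lambda(\cdot,M)=0$. The Markov chain with unit jumps at rate $\lambda$ is the Local Intensity (LI) model, which is used to fit CDO tranches \citep{Schonbucher}. An SLI model has the same marginal laws, but its jump rate is modulated by a factor $f(Y)$, where $f:\R\to\R_+$ is a Borel function. Given a Brownian motion $W$ and a Poisson measure $\Pi$ on $(0,T]\times(0,\infty)$ with intensity $dt\,du$, it reads
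\begin{equation}\label{sde}
\begin{cases}
X_t=X_0+\int_{(0,t]\times(0,\infty)}\ind{u\le \ell(s,X_{s-})f(Y_{s-})}\,\Pi(ds,du),\\[2pt]
Y_t=Y_0+\int_0^t b(s,X_s,Y_s)ds+\int_0^t\sigma(s,X_s,Y_s)dW_s+\int_0^t\gamma(s,X_{s-},Y_{s-})dX_s .
\end{cases}
\end{equation}
The \emph{leverage} $\ell$ is an unknown Borel function from $[0,T]\times\cL_M$ to $\R_+$ with $\ell(\cdot,M)=0$. It has to satisfy
\begin{equation}\label{calib}
\ell(t,k)\,\E\big[f(Y_{t-})\ind{X_{t-}=k}\big]=\lambda(t,k)\,\P(X_{t-}=k)\qquad\text{for all $k$ and a.e. $t$,}
\end{equation}
with the convention $0\times\infty=0$. Where the right-hand side is positive, this says that $\E[f(Y_{t-})|X_{t-}=k]$ belongs to $(0,\infty)$ and that $\ell(t,k)=\lambda(t,k)/\E[f(Y_{t-})|X_{t-}=k]$. Where it vanishes, no jump occurs, so we may and always do take $\ell(t,k)=0$ there.

The main theorem of \citet{ALL} states that \eqref{sde}--\eqref{calib} has a unique weak and strong solution when $f$ is continuous and
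\begin{equation}\label{bounded}
0<\underline f\le f\le\overline f<\infty .
\end{equation}
They also assume that $\lambda$ is c\`adl\`ag, that the coefficients have linear growth and that $Y_0$ has moments of all orders. \citet{LL} treat an exogenous factor with weaker regularity and allow general discrete jump sizes; their Cox construction also uses intensities which are bounded above and away from zero. Such bounds are a real restriction. The contraction constant of \citet{ALL} is proportional to $(\overline f/\underline f)^2$. Moreover the two models which motivate the theory, due to \citet{AH} and \citet{LM}, have a lognormal and a square-root factor. They satisfy \eqref{bounded} only after truncation.

Our first aim is to find out exactly what is needed of the factor. The answer is Theorem~\ref{thm_main}. Uniqueness needs nothing. Existence for all $\lambda$ holds if and only if two conditions are met: some positive deterministic weight makes the paths of the factor integrable, and the factor does not vanish throughout a deterministic set of times. Both hold when $f$ is positive and locally bounded, and no moment of $f(Y)$ is involved.

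Our second aim concerns the particle system used to simulate the model. Under \eqref{bounded}, \citet{ALL} bound the error of one particle by $K/\sqrt N$, provided that the law of $X_0$ charges every level. They leave open both the case of a deterministic $X_0$ and the central limit theorem, which they observe numerically. We prove that the particles converge whenever \eqref{sde}--\eqref{calib} has a solution (Theorem~\ref{thm_chaos}). We then answer both questions for an arbitrary initial law (Theorem~\ref{thm_clt}). The central limit theorem needs only a second moment condition, which we verify for the two untruncated models.

Since $X$ is nondecreasing, the leverage can be determined one level at a time. Each level is a problem of killing with a prescribed lifetime distribution. It is akin to the inverse first-passage problem with soft killing of \citet{EEH}, where the unknown is a barrier, and which \citet{KK} solve by stochastic ordering. We replace the Lipschitz estimates of \citet{ALL} by an $L^1$ comparison inequality which contains no constant. The link between order, conservation of mass and $L^1$ contraction is classical \citep{CT}. The coupling of the particles with independent copies is the one of \citet{ALL}. Deriving a central limit theorem from the likelihood ratio of the particle system is an idea of \citet{Sznitman} and \citet{ST}. We combine it with Le Cam's expansion of square roots of densities in order to use second moments only.

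Section~\ref{sec_level} solves the problem for a single level by elementary means. Section~\ref{sec_sli} proves the main theorem and studies the particle system. Section~\ref{sec_ex} gives examples. Two technical proofs are postponed to the appendices.

\section{The SLI model on a single loss level}\label{sec_level}

\subsection{Assumptions and notations}

Let $(H,\mu)$ be a measure space with $\mu(H)\le1$, and write $\langle\cdot\rangle$ for the integral with respect to $\mu$. A point of $H$ represents a scenario in which the level under study is reached. We are given a measurable entrance time $\tau:H\to[0,T]$, a jointly measurable factor $\eta:[0,T]\times H\to\R_+$ with $\eta_t=0$ for $t\le\tau$, and an integrable function $\lambda:[0,T]\to\R_+$. With a Borel function $\ell:[0,T]\to\R_+$ we associate
\begin{equation}\label{vgJ}
v_t=\exp\Big(-\int_0^t\ell(s)\eta_s\,ds\Big),\qquad g(t)=\langle\eta_tv_t\rangle,\qquad J(t)=\ell(t)g(t).
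\end{equation}
Thus $v$ is the survival probability and $J$ is the flux out of the level. In each scenario, $v$ is absolutely continuous on $[0,\zeta]$, where $\zeta=\sup\{t\le T:v_t>0\}$, and vanishes after $\zeta$. Hence
\begin{equation}\label{defect}
\int_0^T\ell(t)\eta_tv_t\,dt=1-v_\zeta\le1-v_T,
\end{equation}
with equality if and only if $v$ is continuous. We say that $\ell$ is \emph{admissible} if $v$ is continuous $\mu$-a.e. In this case $v_t=1-\int_0^t\ell\eta v\,ds$, and therefore
\begin{equation}\label{mass}
\langle\ind{\tau\le t}v_t\rangle=\mu(\tau\le t)-\int_0^tJ(s)\,ds .
\end{equation}

We look for an admissible $\ell$ such that $J(t)=\lambda(t)\langle\ind{\tau\le t}v_t\rangle$ a.e. The only bounded solution of $p(t)=\mu(\tau\le t)-\int_0^t\lambda p\,ds$ is
\begin{equation}\label{defp}
p(t)=\big\langle\ind{\tau\le t}\,e^{-\int_\tau^t\lambda(s)ds}\big\rangle .
\end{equation}
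By \eqref{mass}, and with the normalization made in the introduction, our problem is equivalent to
\begin{equation}\label{level}
\ell\text{ is admissible},\qquad J=j:=\lambda p\ \text{ a.e.},\qquad \ell=0\text{ on }\{j=0\}.
\end{equation}
We write $|S|$ for the Lebesgue measure of a set $S\subset[0,T]$.

\begin{hypo}\label{hyp_level}
\begin{enumerate}
\item There is a Borel function $a:[0,T]\to(0,\infty)$ such that $\int_0^Ta(t)\eta_t\,dt<\infty$ $\mu$-a.e.
\item For every Borel set $S\subset[0,T]$, we have $\int_S\eta_t\,dt>0$ $\mu$-a.e.\ on $\{|S\cap[\tau,T]|>0\}$.
\end{enumerate}
\end{hypo}

\subsection{Solving the calibration equation}

\begin{thm}\label{thm_level}
Up to null sets, Problem~\eqref{level} has at most one solution. Under Hypothesis~\ref{hyp_level}, it has exactly one.
\end{thm}

Both assertions rest on the following inequality.

\begin{lemma}\label{lem_comp}
Let $\ell$ and $\ell'$ be admissible, with associated $(v,J)$ and $(v',J')$. For all $t\in[0,T]$,
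\[
\langle(v_t-v'_t)_+\rangle\le\int_0^t\big(J'(s)-J(s)\big)\ind{\ell'(s)>\ell(s)}\,ds .
\]
\end{lemma}

\begin{proof}
By \eqref{defect}, $\ell\eta v$ and $\ell'\eta v'$ are integrable for $ds\otimes\mu$. The chain rule and Fubini's theorem give
\[
\langle(v_t-v'_t)_+\rangle=\int_0^t\big\langle\ind{v_s>v'_s}\,\eta_s\,(\ell'(s)v'_s-\ell(s)v_s)\big\rangle\,ds .
\]
If $\ell'(s)\le\ell(s)$, the bracket is nonpositive. If $\ell'(s)>\ell(s)$, then $\ell'(s)v_s'-\ell(s)v_s\ge0$ on $\{v_s\le v'_s\}$. Removing the indicator then increases the bracket, and turns it into $J'(s)-J(s)$.
\end{proof}

For existence, we first solve the problem with a cap on the leverage. We use the convention $x/0=\infty$ for $x\ge0$, and we assume without loss of generality that $a\le1$.

\begin{prop}\label{prop_cap}
Let the first item of Hypothesis~\ref{hyp_level} hold, let $n\ge1$ and set $c_n=na\ind{j>0}$. There is an admissible function $\ell_n$, with associated $(v^n,g_n,J_n)$, such that a.e.
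\[
\ell_n=c_n\wedge\frac j{g_n},\qquad J_n=(c_ng_n)\wedge j,\qquad g_n<\infty\ \text{ on }\{j>0\}.
\]
\end{prop}

The proof is a compactness argument and is given in Appendix~\ref{app_cap}.

\begin{proof}[Proof of Theorem~\ref{thm_level}]
If $\ell$ and $\ell'$ solve \eqref{level}, then $J=J'$. Lemma~\ref{lem_comp}, applied in both directions, gives $v=v'$ and so $g=g'$. On $\{j>0\}$ we have $0<g<\infty$, whence $\ell=j/g=\ell'$ a.e. We now assume Hypothesis~\ref{hyp_level} and remove the cap.

\medskip\noindent{\bf Step 1: the capped solutions are monotone.}
Where $\ell_n>\ell_{n+1}$, we have $\ell_{n+1}<c_{n+1}$, and thus $J_{n+1}=j\ge J_n$. Lemma~\ref{lem_comp} with $(\ell,\ell')=(\ell_{n+1},\ell_n)$ yields $v^{n+1}\le v^n$. Consequently $g_n$ is nonincreasing in $n$, and $\ell_n$ increases to some $\ell$ with values in $[0,\infty]$. Define $v$ and $g$ from $\ell$ by \eqref{vgJ}. By monotone convergence, $v^n\downarrow v$. By dominated convergence, $g_n\downarrow g<\infty$ a.e.\ on $\{j>0\}$. Since $J_n\le j$, \eqref{mass} gives in the limit
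\begin{equation}\label{masslow}
\langle\ind{\tau\le t}v_t\rangle\ge\mu(\tau\le t)-\int_0^tj\,ds=p(t).
\end{equation}

\noindent{\bf Step 2: the set $S=\{j>0,\ g=0\}$ is negligible.}
Suppose not. By Lebesgue's density theorem, there is $t\in S$ such that $\mu(\tau=t)=0$ and $|S\cap[s,t]|>0$ for all $s<t$. The second item of Hypothesis~\ref{hyp_level} shows that $\int_{S\cap[0,t]}\eta_s\,ds>0$ $\mu$-a.e.\ on $\{\tau\le t\}$. As $v$ is nonincreasing in time,
\[
\Big\langle v_t\int_{S\cap[0,t]}\eta_s\,ds\Big\rangle\le\int_Sg(s)\,ds=0 .
\]
Hence $v_t=0$ $\mu$-a.e.\ on $\{\tau\le t\}$. This contradicts \eqref{masslow}, because $j(t)>0$ implies $p(t)>0$.

\medskip\noindent{\bf Step 3: conclusion.}
By Step 2, $\ell=j/g<\infty$ a.e.\ on $\{j>0\}$, and $\ell=0$ elsewhere. So $\ell g=j$ and $J_n\to j$ a.e. Finally,
\[
\langle1-v_T\rangle=\lim_n\int_0^TJ_n\,dt=\int_0^Tj\,dt=\Big\langle\int_0^T\ell\eta v\,dt\Big\rangle .
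\]
Equality therefore holds $\mu$-a.e.\ in \eqref{defect}, which means that $\ell$ is admissible.
\end{proof}

\section{The SLI model with an arbitrary factor}\label{sec_sli}

\subsection{Setting and main results}

We fix Borel functions $b,\sigma,\gamma$ and $f\ge0$, and an arbitrary initial law on $\cL_M\times\R$. We work on filtered probability spaces on which $(X_0,Y_0)$ is $\cF_0$-measurable with this law, $W$ is an $(\cF_t)$-Brownian motion and $\Pi$ is an $(\cF_t)$-Poisson measure. A solution of \eqref{sde} is a c\`adl\`ag adapted process. It is strong if it is adapted to the augmented filtration generated by $(X_0,Y_0)$, $W$ and $\Pi$. Our only standing assumption is that $Y$ is well defined between two defaults.

\begin{hypo}\label{hyp_sde}
For all $(s,k,y)\in[0,T]\times\cL_M\times\R$, the equation $dY_t=b(t,k,Y_t)dt+\sigma(t,k,Y_t)dW_t$ with $Y_s=y$ has a pathwise unique strong solution on $[s,T]$.
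\end{hypo}

This is the property that \citet{ALL} use to restart $Y$ at the default times. A law on c\`adl\`ag paths with the given initial law solves the \emph{martingale problem} if there is a leverage $\ell$ for which \eqref{calib} holds under this law and, for all $\phi\in C^2_b(\R^2)$,
\begin{multline}\label{mp}
\phi(X_t,Y_t)-\int_0^t\Big\{\ell(s,X_s)f(Y_s)\big[\phi(X_s+1,Y_s+\gamma(s,X_s,Y_s))-\phi(X_s,Y_s)\big]\\
+b(s,X_s,Y_s)\partial_y\phi(X_s,Y_s)+\tfrac12\sigma^2(s,X_s,Y_s)\partial_y^2\phi(X_s,Y_s)\Big\}ds
\end{multline}
is a local martingale.

The existence criterion is stated in terms of a reference process $(X^\circ,Y^\circ)$ which does not depend on $\lambda$. It is the solution of the ordinary SDE obtained from \eqref{sde} by replacing the jump rate with $\ind{f(Y_{s-})>0,\ X_{s-}<M}$. When $f>0$, $X^\circ$ is simply a standard Poisson process started at $X_0$ and stopped at $M$.

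\begin{hypo}\label{hyp_main}
\begin{enumerate}
\item There is a Borel function $a:[0,T]\to(0,\infty)$ such that
\[\int_0^Ta(t)f(Y^\circ_t)\ind{X^\circ_t<M}\,dt<\infty\quad\text{a.s.}\]
\item For every $k<M$ and every Borel set $S\subset[0,T]$, almost surely,
\[\int_S\ind{X^\circ_t=k}\,dt>0\quad\Longrightarrow\quad\int_Sf(Y^\circ_t)\ind{X^\circ_t=k}\,dt>0 .\]
\end{enumerate}
\end{hypo}

\begin{thm}\label{thm_main}
Let Hypothesis~\ref{hyp_sde} hold.
\begin{enumerate}
\item For every local intensity, pathwise uniqueness and uniqueness in law hold for \eqref{sde}--\eqref{calib}. Every solution is strong, and $X$ has the marginal laws of the LI model. The martingale problem has at most one solution, and it has one exactly when \eqref{sde}--\eqref{calib} does.
\item The following assertions are equivalent:
\begin{enumerate}
\item \eqref{sde}--\eqref{calib} has a solution for every local intensity;
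\item \eqref{sde}--\eqref{calib} has a solution for every bounded local intensity;
\item Hypothesis~\ref{hyp_main} holds.
\end{enumerate}
\end{enumerate}
\end{thm}

The paths of $Y^\circ$ are bounded, so the choice $a=1$ gives the following consequence.

\begin{corollary}\label{cor_pos}
Let Hypothesis~\ref{hyp_sde} hold, and let $f$ be positive and locally bounded. For every local intensity and every initial law, \eqref{sde}--\eqref{calib} has a unique strong solution, and the martingale problem has a unique solution.
\end{corollary}

This contains the main theorem of \citet{ALL}, whose marked Poisson process is the restriction of $\Pi$ to a horizontal strip. We prove Theorem~\ref{thm_main} in the next three subsections. Hypothesis~\ref{hyp_sde} is in force from now on.

\subsection{Reduction to a single level}

Set $\xi=(X_0,Y_0,W)$. This variable is independent of $\Pi$ \citep[Theorem II.6.3]{IW}, so $\Pi$ is also a Poisson measure for the filtration $(\cG_t)$ generated by $\xi$ and by the past of $\Pi$. Let $E$ be the set of pairs $z=(\xi,x)$, where $x:[0,T]\to\cL_M$ is right continuous, starts at $X_0$ and has jumps of size $+1$.

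An SDE for which weak existence and pathwise uniqueness hold from every point has a Borel solution map, valid for all initial laws and on all filtered spaces \citep{Kallenberg}. We apply this to $(t,Y_t)$ and concatenate at the jump times. We obtain a Borel map $\Gamma$ on $E$ such that the second line of \eqref{sde} is equivalent to $Y=\Gamma(Z)$, where $Z=(\xi,X)$. The factor
\[
\eta_t(z)=f(\Gamma_{t-}(z))
\]
depends on $x$ only through its restriction to $[0,t)$. It is predictable for the filtration $\cE_t=\sigma(\xi,x_s,s\le t)$.

Let $\tau_k(z)=\inf\{t:x_t=k\}$, with $\inf\emptyset=\infty$. When $\tau_k(z)\le T$, we call $z^k=(\xi,x\wedge k)$ the \emph{history} of $z$ at level $k$. It belongs to $E_k=\{z:x_T=k\}$. For $h\in E_k$, we set $\eta^k_t(h)=\eta_t(h)\ind{t>\tau_k(h)}$, so that $\eta_t(z)=\eta^k_t(z^k)$ whenever $x_{t-}=k$. For $t>\tau_k(h)$, we denote by $h\oplus t\in E_{k+1}$ the history with one more jump at time $t$.

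Given a leverage $\ell$, we set $v^k_t=\exp(-\int_0^t\ell(s,k)\eta^k_s\,ds)$ and define measures $\mu_k$ on $E_k$ by $\mu_{-1}=0$ and
\begin{equation}\label{rec}
\mu_{k+1}(B)=\P\big(X_0=k+1,\ (\xi,k+1)\in B\big)+\int\mu_k(dh)\int_0^T\mathbf 1_B(h\oplus t)\,\ell(t,k)\eta^k_t(h)v^k_t(h)\,dt .
\end{equation}
Here $(\xi,k+1)$ is the history with constant path $k+1$. By \emph{level $k$} we mean the setting of Section~\ref{sec_level} with the data $(E_k,\mu_k,\tau_k,\eta^k,\lambda(\cdot,k))$. Note that $\mu_k$ depends only on $\ell(\cdot,0),\dots,\ell(\cdot,k-1)$.

\begin{lemma}\label{lem_red}
Let $\ell$ be a leverage. Equation~\eqref{sde} has a solution if and only if $\ell(\cdot,k)$ is admissible at level $k$ for all $k<M$. The solution is then strong, and it is a measurable function of $(\xi,\Pi)$ determined by $\ell$. The measure $\mu_k$ is the law of $Z^k$ on $\{\tau_k\le T\}$, and
\begin{equation}\label{vpos}
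v^k_{\tau_{k+1}}(Z^k)>0\quad\text{a.s. on }\{\tau_k<\tau_{k+1}\le T\}.
\end{equation}
Finally, \eqref{calib} holds, with its normalization, if and only if $\ell(\cdot,k)$ solves \eqref{level} at level $k$ for all $k<M$.
\end{lemma}

\begin{proof}
We argue by induction on $k$, on the event $\{\tau_k\le T\}$. A solution stays at $k$ during $[\tau_k,t]$ if and only if $\Pi$ has no atom $(s,u)$ with $s\le t$ and $u\le\ell(s,k)\eta^k_s(Z^k)$. This determines $\tau_{k+1}$. It also shows that $\tau_{k+1}$ is a stopping time, both for $(\cG_t)$ and for the filtration generated by $(X_0,Y_0)$, $W$ and $\Pi$. By the strong Markov property of $\Pi$, the conditional probability given $\cG_{\tau_k}$ that there is no such atom is $v^k_t(Z^k)$.

If a solution exists, the compensation formula gives
\[
1-v^k_T(Z^k)=\P(\tau_{k+1}\le T\,|\,\cG_{\tau_k})=\int_0^T\ell(t,k)\eta^k_t(Z^k)v^k_t(Z^k)\,dt ,
\]
and $\ell(\cdot,k)$ is admissible by \eqref{defect}. Conversely, let $\ell(\cdot,k)$ be admissible, and let $\tau_{k+1}$ be the infimum of the times of these atoms. Its conditional survival function $v^k(Z^k)$ is continuous, which implies \eqref{vpos}. So only finitely many of these atoms lie near $\tau_{k+1}$. The infimum is thus attained when it is finite, and the solution extends to the next level.

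In both cases $\tau_{k+1}$ has the conditional density $\ell(\cdot,k)\eta^kv^k$ on $[0,T]$, which gives \eqref{rec}. The last assertion follows from
\[
\P(X_t=k)=\int\ind{\tau_k\le t}v^k_t\,d\mu_k,\qquad\E\big[f(Y_{t-})\ind{X_{t-}=k}\big]=\int\eta^k_tv^k_t\,d\mu_k ,
\]
since $X_t=X_{t-}$ a.s.\ for each $t$.
\end{proof}

The lemma also applies to the reference process. We denote by $\mu^\circ_k$ the corresponding measures. They satisfy \eqref{rec} with $\ell\eta^kv^k$ replaced by a density which lies between $e^{-T}\ind{\eta^k_t>0}$ and $\ind{\eta^k_t>0}$. By induction,
\begin{equation}\label{ac}
\mu_k\ll\mu_k^\circ\qquad\text{for every leverage and every $k$.}
\end{equation}

\begin{lemma}\label{lem_equiv}
Hypothesis~\ref{hyp_main} holds if and only if $(E_k,\mu^\circ_k,\tau_k,\eta^k)$ satisfies Hypothesis~\ref{hyp_level} for all $k<M$.
\end{lemma}

\begin{proof}
Given its history $h$ at level $k$, the reference process makes no further jump with probability at least $e^{-T}$, and it is then equal to $h$. Hence every almost sure property of $Z^\circ$ holds for $\mu_k^\circ$-a.e.\ $h$. This gives the direct implication. For the converse, take the minimum of the $M$ functions $a$, and apply the second item of Hypothesis~\ref{hyp_level} to the sets $S\cap[0,q]$ with $q$ rational.
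\end{proof}

\subsection{Uniqueness and existence of a solution}

Consider two solutions of \eqref{sde}--\eqref{calib}. If their leverages agree a.e.\ below level $k$, they have the same measure $\mu_k$. By Lemma~\ref{lem_red} and Theorem~\ref{thm_level}, their leverages then agree a.e.\ at level $k$. The leverage is therefore unique. Lemma~\ref{lem_red} gives pathwise uniqueness and uniqueness in law, and shows that the solution is strong. The same induction shows that $\mu_k$ depends on $\lambda$ only through $\lambda(\cdot,0),\dots,\lambda(\cdot,k-1)$.

By \eqref{calib}, the probabilities $p(t,k)=\P(X_t=k)$ solve the forward equation
\[
\partial_tp(t,k)=j(t,k-1)-j(t,k),\qquad j(t,k)=\lambda(t,k)p(t,k),\qquad j(t,-1)=0,
\]
which characterizes the marginal laws of the LI model.

For a fixed $\ell$, the laws under which the processes \eqref{mp} are local martingales are exactly the laws of the weak solutions of \eqref{sde} \citep[Theorems II.2.42 and III.2.26]{JS}. Condition \eqref{calib} involves only $\ell$ and the law. This completes the proof of the first part of Theorem~\ref{thm_main}.

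Assume now (c), and let $\lambda$ be a local intensity. Suppose that $\ell(\cdot,0),\dots,\ell(\cdot,k-1)$ have been chosen. By Lemma~\ref{lem_equiv} and \eqref{ac}, level $k$ satisfies Hypothesis~\ref{hyp_level}, and Theorem~\ref{thm_level} provides $\ell(\cdot,k)$. After $M$ steps, Lemma~\ref{lem_red} yields a solution. Thus (c) implies (a), and (a) trivially implies (b).

\subsection{Necessity of Hypothesis~\ref{hyp_main}}

Assume (b). Let $\Lambda$ be the countable set of local intensities which are constant in time and take positive rational values $\lambda(k)$ for $k<M$. We mark the objects attached to the solution for $\lambda$ with a superscript $\lambda$. For $\lambda\in\Lambda$ and $k<M$, define the positive function
\[
a^{\lambda}_k=\ell^\lambda(\cdot,k)+\ind{\ell^\lambda(\cdot,k)=0}.
\]
By \eqref{defp} and \eqref{level}, $\ell^\lambda(t,k)>0$ for a.e.\ $t$ such that $\mu^\lambda_k(\tau_k\le t)>0$. Hence
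\begin{equation}\label{aell}
a^\lambda_k\,\eta^k=\ell^\lambda(\cdot,k)\,\eta^k\qquad dt\otimes\mu^\lambda_k\text{-a.e.}
\end{equation}

\noindent{\bf Step 1: the solutions see all the reference histories.} We claim that for $k<M$ and measurable $B\subset E_k$,
\begin{equation}\label{see}
\mu_k^\circ(B)>0\quad\Longrightarrow\quad\mu_k^\lambda\big(B\cap\{v^{k,\lambda}_T>0\}\big)>0\ \text{ for some }\lambda\in\Lambda .
\end{equation}
It is enough to find $\lambda\in\Lambda$ with $\mu^\lambda_k(B)>0$. Indeed,
\[
\mu^\lambda_k(v^{k,\lambda}_T=0)\le\int(1-v^{k,\lambda}_T)\,d\mu_k^\lambda\le T\lambda(k),
\]
and we can decrease $\lambda(k)$ without changing $\mu_k^\lambda$.

For $k=0$ the claim follows from $\mu_0^\lambda=\mu_0^\circ$. Assume it at level $k$, and let $\mu^\circ_{k+1}(B)>0$. If the first term of \eqref{rec} is positive, then $\mu_{k+1}^\lambda(B)>0$ for all $\lambda$. Otherwise, the set
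\[
B'=\Big\{h\in E_k:\int_0^T\mathbf 1_B(h\oplus t)\,\eta^k_t(h)\,dt>0\Big\}
\]
has positive $\mu_k^\circ$-measure. If $\lambda$ is given by \eqref{see} for $B'$, then \eqref{rec} and \eqref{aell} show that $\mu^\lambda_{k+1}(B)>0$.

\medskip\noindent{\bf Step 2: integrability.}
Fix $k<M$. Let $B$ be the set of histories for which $\int_0^Ta_k^\lambda\eta^k\,dt=\infty$ for all $\lambda\in\Lambda$. By \eqref{aell} and \eqref{see}, $\mu_k^\circ(B)=0$. Enumerate the functions $a_k^\lambda$ as $a^1,a^2,\dots$, and choose constants $C_n>0$ with $|\{C_na^n<1\}|\le2^{-n}$. By the Borel--Cantelli lemma, $a=\inf_nC_na^n$ is positive a.e., and we modify it on a null set to make it positive everywhere. Then $\int_0^Ta\eta^k\,dt<\infty$ outside $B$.

\medskip\noindent{\bf Step 3: positivity.}
Suppose that, for some $k<M$ and some Borel set $S$, the set
\[
B=\Big\{|S\cap[\tau_k,T]|>0,\ \int_S\eta^k_t\,dt=0\Big\}
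\]
has positive $\mu_k^\circ$-measure. Choose $\lambda\in\Lambda$ such that $\mu=\mu^\lambda_k$ charges $B$. Now replace $\lambda(\cdot,k)$ by $n\mathbf 1_S$, which does not change $\mu$. The new leverage at level $k$ vanishes outside $S$. Hence $v_T^k=1$ on $B$ and on $B_0=\{|S\cap[\tau_k,T]|=0\}$. By \eqref{defp},
\[
\mu(B)+\mu(B_0)\le\int v^k_T\,d\mu=p(T,k)=\int e^{-n|S\cap[\tau_k,T]|}\,d\mu\underset{n\to\infty}{\longrightarrow}\mu(B_0),
\]
a contradiction.

By Lemma~\ref{lem_equiv}, Steps 2 and 3 give (c). The proof of Theorem~\ref{thm_main} is complete.\qed

\begin{remark}
Apart from the statement on the martingale problem, we used the equation for $Y$ only to write the factor as a predictable functional $\eta_t(\xi,X)$, with $\xi$ independent of $\Pi$. The same is true in the rest of this section. The results thus extend to any non-anticipating factor of this form, whether multidimensional, discrete, non-Markovian or exogenous.
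\end{remark}

\subsection{The interacting particle system}

From now on we fix a local intensity $\lambda$ for which \eqref{sde}--\eqref{calib} has a solution. We denote by $\ell$ its leverage and by $\Q$ the law of $Z$ on $E$, and we keep the notation $p(t,k)$ and $j(t,k)$. After setting $\lambda$ and $\ell$ to zero on a null set of times, we may assume that \eqref{calib} holds for all $t$. We write $\lambda^*(t)=\max_k\lambda(t,k)$.

Let $(\xi^i,\Pi^i)_{i\ge1}$ be independent copies of $(\xi,\Pi)$. For $i\le N$, the particle $Z^{i,N}=(\xi^i,X^{i,N})$ solves \eqref{sde} with the noise $(\xi^i,\Pi^i)$ and the empirical leverage
\[
\ell^N(t,k)=\lambda(t,k)\,\frac{\sum_{i=1}^N\ind{X^{i,N}_{t-}=k}}{\sum_{i=1}^N\eta_t(Z^{i,N})\ind{X^{i,N}_{t-}=k}},
\]
which we set to zero when the denominator vanishes. The rate of particle $i$ is at most $N\lambda(t,X^{i,N}_{t-})$. So the system can be built jump after jump, and an induction on $k$ shows that
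\begin{equation}\label{support}
p(t,k)=0\quad\Longrightarrow\quad\P(X^{i,N}_t=k)=0 .
\end{equation}
Let $\bar Z^i=(\xi^i,\bar X^i)$ be the solution of \eqref{sde}--\eqref{calib} driven by $(\xi^i,\Pi^i)$. These copies are independent with law $\Q$. We measure the error by
\[
\Delta_N=\#\{i\le N:Z^{i,N}\ne\bar Z^i\}.
\]

\begin{thm}\label{thm_chaos}
Whenever \eqref{sde}--\eqref{calib} has a solution, $\P(Z^{1,N}\ne\bar Z^1)=\E[\Delta_N]/N$ tends to zero. In particular, for every $q$, the law of $(Z^{1,N},\dots,Z^{q,N})$ converges to $\Q^{\otimes q}$ in total variation.
\end{thm}

\begin{proof}
We show by induction on $k$ that $\P(X^{1,N}\wedge k\ne\bar X^1\wedge k)\to0$. This is trivial for $k=0$. Assume it for some $k<M$, and drop $k$ from the notation. The number $U$ of indices $i$ such that $X^{i,N}\wedge k\ne\bar X^i\wedge k$ satisfies $\E[U]=o(N)$. For processes $\alpha$ and $\beta$, we write $\alpha\approx\beta$ when $\E\int_0^T|\alpha_t-\beta_t|\,dt=o(N)$.

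Call an index $i$ \emph{matched} if its two copies reach level $k$ with the same history. They then share the factor $\eta^k_t$, and for a set $I$ of matched indices we denote by $\eta(I)$ the sum of these factors. Let $n_t$ be the number of indices with $X^{i,N}_{t-}=k$, let $A_t$ be the set of those which are matched, and let $e_t$ be the total jump rate of the others. Let $B_t$ be the set of matched indices with $\bar X^i_{t-}=k$. These processes are predictable, and $\#A\le n\le\#A+U$.

An unmatched index leaves level $k$ at most once, so $\E\int_0^Te_t\,dt\le\E[U]$ and $e\approx0$. The same bound holds for the independent copies. For these copies, the law of large numbers in $L^1$ at each time and dominated convergence then give
\begin{equation}\label{lln}
\ell\,\eta(B)\approx Nj\approx\lambda\,\#B .
\end{equation}
For the particles, the definition of $\ell^N$ gives
\begin{equation}\label{flux}
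\ell^N\eta(A)+e\le\lambda n,\qquad\text{with equality when }\eta(A)>0 .
\end{equation}

\noindent{\bf Step 1: the exit times are close.}
This is the particle version of Lemma~\ref{lem_comp}. Let $C=A\cap B$, and let $D$ be the cardinality of the symmetric difference of $A$ and $B$. Entrances do not change $D$, so its compensator has the density
\[
|\ell-\ell^N|\,\eta(C)-\ell^N\eta(A\setminus B)-\ell\,\eta(B\setminus A).
\]
This is nonpositive if $\eta(A)=0$. Otherwise, by the triangle inequality and \eqref{flux}, it is at most
\[
|\ell\,\eta(B)-\ell^N\eta(A)|\le|\ell\,\eta(B)-\lambda\,\#B|+e+\lambda U+\lambda D .
\]
By \eqref{lln} and Gronwall's lemma, $\sup_{t\le T}\E[D_t]=o(N)$. Let $\theta^N$ and $\bar\theta$ be the times at which $X^{1,N}$ and $\bar X^1$ leave level $k$, with the value $\infty$ if they do not. These times have no atom in $[0,T]$, so by exchangeability
\begin{equation}\label{close}
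\sup_{t\le T}\P\big(1\text{ is matched},\ \theta^N\wedge\bar\theta\le t<\theta^N\vee\bar\theta\big)\to0 .
\end{equation}

\noindent{\bf Step 2: the empirical leverage is rarely large.}
Let $\bar r$ be the jump rate of $\bar X^1$, which is integrable for $dt\otimes\P$. For every $R>0$,
\[
\E\int_0^T\ell\,\eta(B\setminus A)\,dt\le R\int_0^T\E[D_t]\,dt+N\,\E\int_0^T\bar r_t\ind{\bar r_t>R}\,dt .
\]
Hence $\ell\,\eta(B\setminus A)\approx0$. Together with \eqref{lln} and $|n-\#B|\le D+U$, this gives $\ell\,\eta(C)\approx\lambda n$. On $\{\ell^N>2\ell\}$, \eqref{flux} implies $2\ell\,\eta(C)\le\lambda n$. Therefore
\[
\lambda n\ind{\ell^N>2\ell}\le2\,|\lambda n-\ell\,\eta(C)|\approx0 .
\]
The left-hand side bounds the total rate of the exits which occur while $\ell^N>2\ell$. By exchangeability,
\begin{equation}\label{large}
\P\big(\theta^N\le T,\ \ell^N(\theta^N)>2\ell(\theta^N)\big)\to0 .
\end{equation}

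\noindent{\bf Step 3: the exit times are equal.}
We work on the event that $1$ is matched. By \eqref{close} at $t=T$, the probability that exactly one of the two exit times is finite tends to zero. By integrating \eqref{close} in time, $|\theta^N-\bar\theta|$ tends to zero in probability on the event that both are finite.

Let $P$ be the set of times of the atoms of $\Pi^1$ which lie below the graph of $2\ell\eta^k$, evaluated at the history of $\bar Z^1$. This set does not depend on $N$. By \eqref{vpos} and the continuity of $v^k$, when $\bar\theta$ is finite, it is a.s.\ at a positive distance $d$ from $P\setminus\{\bar\theta\}$. Outside the event in \eqref{large}, a finite $\theta^N$ belongs to $P$, so that either $\theta^N=\bar\theta$ or $|\theta^N-\bar\theta|\ge d$. We conclude that $\P(1\text{ is matched},\ \theta^N\ne\bar\theta)\to0$.

Finally, if $X^{1,N}\wedge k=\bar X^1\wedge k$ and $1$ is not matched, then neither copy visits level $k$, and $X^{1,N}\wedge(k+1)=\bar X^1\wedge(k+1)$. This completes the induction.
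\end{proof}

\subsection{Convergence speed and central limit theorem}

For $z\in E$ with $x_{t-}=k$, we define the normalized factor by
\[
\rho_t(z)=\frac{\eta_t(z)}{\E[f(Y_{t-})|X_{t-}=k]}\quad\text{if }j(t,k)>0,\qquad\rho_t(z)=1\quad\text{otherwise.}
\]
Under $\Q$, the path $x$ has the intensity $\lambda(t,x_{t-})\rho_t$, and $\E_\Q[\rho_t|x_{t-}]=1$. We set
\begin{equation}\label{defV}
\vartheta(t,k)=\Var_\Q(\rho_t\,|\,x_{t-}=k),\qquad V=\sum_{k<M}\int_0^T\lambda(t,k)\vartheta(t,k)\,dt ,
\end{equation}
with $\vartheta=0$ where $j=0$. Our second moment condition is $V<\infty$. It holds under \eqref{bounded}, since then $|\rho-1|\le\overline f/\underline f$.

To describe the limiting variance, let $\cH$ be the $L^2$ space on $[0,T]\times\cL_M$ with weight $j$, and let $L^2_0(\Q)$ be the space of centered square integrable functions on $E$. The stochastic integral
\[
I\phi=\int_0^T\phi(t,x_{t-})\,d\tilde x_t,\qquad d\tilde x_t=dx_t-\lambda(t,x_{t-})\rho_t\,dt,
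\]
is an isometry from $\cH$ into $L^2_0(\Q)$. Consider the kernel
\[
\kappa(t,k,z)=\frac{(\rho_t(z)-1)\ind{x_{t-}=k}}{p(t,k)},
\]
set to zero where $j(t,k)=0$. It is predictable, it is centered in $z$, and its squared norm in $\cH\otimes L^2(\Q)$ is $V$. When $V<\infty$, it defines Hilbert--Schmidt operators
\[
\cK F(t,k)=\E_\Q[\kappa(t,k,\cdot)F],\qquad\cA=I\cK:\ L^2_0(\Q)\to L^2_0(\Q).
\]
Note that $\cK F(t,k)$ is the covariance of $F$ and $\rho_t$ given $x_{t-}=k$.

\begin{thm}\label{thm_clt}
Assume that \eqref{sde}--\eqref{calib} has a solution and that $V<\infty$. The initial law is arbitrary.
\begin{enumerate}
\item The operator $1+\cA$ is invertible, and for every $F\in L^2_0(\Q)$,
\[
\frac1{\sqrt N}\sum_{i=1}^NF(Z^{i,N})\ \underset{law}{\longrightarrow}\ \cN(0,s_F^2),\qquad s_F=\|(1+\cA^*)^{-1}F\|_{L^2(\Q)} .
\]
\item The sequence $(\Delta_N/\sqrt N)_N$ is tight.
\item Under \eqref{bounded}, we have
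\[
\P(Z^{1,N}\ne\bar Z^1)\le\sqrt{\frac{MV}N}\ \exp\Big(2\,\frac{\overline f}{\underline f}\int_0^T\lambda^*(t)\,dt\Big).
\]
\end{enumerate}
\end{thm}

Every functional of the path of $(X,Y)$ is a function on $E$. Since $s_F>0$ for $F\ne0$, the rate $N^{-1/2}$ is exact for every non-constant square integrable payoff.

We prepare the proof with some notation. For $\mathbf z=(z^1,\dots,z^N)\in E^N$, set $\G_N(F)=N^{-1/2}\sum_iF(z^i)$ and
\[
n(t,k)=\sum_{i}\ind{x^i_{t-}=k},\qquad w(t,k)=\sum_i\rho_t(z^i)\ind{x^i_{t-}=k},\qquad y=\Big(\sqrt{\frac nw}-1\Big)\ind{w>0}.
\]
Let $\P^N$ be the law of $\mathbf Z^N=(Z^{i,N})_{i\le N}$. Given $(\xi^i)_{i\le N}$, a point process with predictable rates $r^i$ has a density with respect to Lebesgue measure on the jump times. It is the product of the rates at the jumps, multiplied by $\exp(-\sum_i\int_0^Tr^i_t\,dt)$ \citep{Jacod}. The rates are $\lambda\rho_t(z^i)$ under $\Q^{\otimes N}$ and $(1+y)^2\lambda\rho_t(z^i)$ under $\P^N$. Hence the absolutely continuous part of $\P^N$ with respect to $\Q^{\otimes N}$ has the density $L_N$ given by
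\begin{equation}\label{LN}
\log L_N=2\sum_{\rm jumps}\log(1+y)-\sum_k\int_0^T(2y+y^2)\,\lambda w\,dt .
\end{equation}
In the first sum, $y$ is evaluated at the time and at the starting level of each jump.

Simple predictable processes are dense among the square integrable ones, and centering in $z$ is an orthogonal projection which fixes $\kappa$. We can therefore choose finite sums
\[
\kappa^r(t,k,z)=\sum_\alpha e_\alpha(t,k)\,\chi_\alpha(z),\qquad\kappa^r\underset{r\to\infty}{\longrightarrow}\kappa\ \text{ in }\cH\otimes L^2(\Q).
\]
Here the $e_\alpha$ are orthonormal in $\cH$ and are multiples of the indicators of disjoint sets $(s_\alpha,t_\alpha]\times\{k_\alpha\}$. Each $\chi_\alpha$ is bounded, centered and $\cE_{s_\alpha}$-measurable. We omit their dependence on $r$. We call a family $(\varepsilon_{N,r})$ \emph{negligible} if $\lim_r\limsup_N\Q^{\otimes N}(|\varepsilon_{N,r}|>\delta)=0$ for all $\delta>0$.

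\begin{lemma}\label{lem_lan}
If $V<\infty$, then $\log L_N-\log L_{N,r}$ is negligible, where
\[
\log L_{N,r}=-\sum_\alpha\G_N(\chi_\alpha)\G_N(Ie_\alpha)-\frac12\sum_\alpha\G_N(\chi_\alpha)^2 .
\]
\end{lemma}

This lemma is proved in Appendix~\ref{app_lan}.

\begin{proof}[Proof of Theorem~\ref{thm_clt}]
We denote by $(\cdot,\cdot)$ the scalar product of $L^2_0(\Q)$.

\medskip\noindent{\bf Step 1: $1+\cA$ is invertible.}
Let $F+\cA F=0$ and $\phi=\cK F$, so that $F=-I\phi$. As $\kappa(t,k,\cdot)$ is $\cE_t$-measurable, we have $\phi(t,k)=-\E_\Q[\kappa(t,k,\cdot)\,I(\phi\mathbf 1_{[0,t]})]$. By the Cauchy--Schwarz inequality, $u(t)=\|\phi\mathbf 1_{[0,t]}\|^2_\cH$ satisfies
\[
u(t)\le\int_0^t\sum_k\lambda(s,k)\vartheta(s,k)\,u(s)\,ds .
\]
Gronwall's lemma gives $\phi=0$, and so $F=0$. Since $\cA$ is compact, the Fredholm alternative applies.

\medskip\noindent{\bf Step 2: a Gaussian computation.}
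The operators $\cA_r=\sum_\alpha(\chi_\alpha,\cdot)\,Ie_\alpha$ converge to $\cA$ in Hilbert--Schmidt norm. They are nilpotent, because $(\chi_\alpha,Ie_\beta)=0$ when $s_\alpha\le s_\beta$. The operators
\[
\cB_r=(1+\cA_r)^{-1}-1=-(1+\cA_r)^{-1}\cA_r
\]
are then nilpotent too, and their Hilbert--Schmidt norms are bounded by Step 1.

Let $G$ be a standard Gaussian vector in the finite dimensional space spanned by $F$, the $\chi_\alpha$ and the $Ie_\alpha$. The operator $\cA_r$ preserves this space and vanishes on its orthogonal complement. By the usual central limit theorem, the law of $(\G_N(F),L_{N,r})$ under $\Q^{\otimes N}$ converges as $N\to\infty$ to that of $((G,F),L_{\infty,r})$, where
\[
L_{\infty,r}=\exp\Big(\frac12\|G\|^2-\frac12\|G+\cA_rG\|^2\Big).
\]
Since $\det(1+\cA_r)=1$, this is a probability density, and $G+\cA_rG$ is a standard Gaussian vector under it. Thus, under this density, $(G,F)$ is centered Gaussian with variance $\|(1+\cA_r^*)^{-1}F\|^2$, which tends to $s_F^2$. Moreover,
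\[
\E[L_{\infty,r}\log L_{\infty,r}]=\operatorname{tr}\cB_r+\frac12\|\cB_r\|^2_{HS}=\frac12\|\cB_r\|^2_{HS}
\]
is bounded in $r$. Therefore $\omega(R)=\sup_r\E[(L_{\infty,r}-R)_+]$ tends to zero as $R\to\infty$.

\medskip\noindent{\bf Step 3: the central limit theorem.}
Let $\psi:\R\to[0,1]$ be continuous. The function $u\mapsto e^u\wedge R$ is bounded and Lipschitz, so Lemma~\ref{lem_lan} and Step 2 give
\begin{equation}\label{lower}
\liminf_N\E_{\Q^{\otimes N}}\big[\psi(\G_N(F))\,(L_N\wedge R)\big]\ge\int\psi\,d\cN(0,s_F^2)-\omega(R).
\end{equation}
The expectation on the left is at most $\E_{\P^N}[\psi(\G_N(F))]$. We let $R\to\infty$ and apply the result to both $\psi$ and $1-\psi$. This proves the first assertion.

For measurable sets $B_N\subset E^N$, we have $\P^N(B_N)\le1-\E_{\Q^{\otimes N}}[L_N\wedge R]+R\,\Q^{\otimes N}(B_N)$. So \eqref{lower} with $\psi=1$ also yields
\begin{equation}\label{contig}
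\limsup_N\P^N(B_N)\le\omega(R)+R\limsup_N\Q^{\otimes N}(B_N).
\end{equation}

\noindent{\bf Step 4: the coupling error.}
Let $\Theta_t(\mathbf z)=\sum_k\lambda(t,k)|w(t,k)-n(t,k)|$ and $\bar{\mathbf Z}=(\bar Z^i)_{i\le N}$. We have $\sum_k\int_0^Tj\,dt=\E[X_T-X_0]\le M$, so the Cauchy--Schwarz inequality gives
\begin{equation}\label{theta}
\E\int_0^T\Theta_t(\bar{\mathbf Z})\,dt\le\sum_k\int_0^T\lambda\sqrt{Np\vartheta}\,dt\le\sqrt{NMV}.
\end{equation}
Let $\Delta_N(t)$ count the indices whose two copies differ on $[0,t]$. Two copies which still coincide and sit at level $k$ separate at the rate $|\ell^N(t,k)-\ell(t,k)|\,\eta_t(Z^{i,N})$. Summing over all the particles and using \eqref{support}, we see that the intensity of $\Delta_N(\cdot)$ is at most $\Theta_t(\mathbf Z^N)$.

By \eqref{theta} and \eqref{contig}, the sequence $N^{-1/2}\int_0^T\Theta_t(\mathbf Z^N)\,dt$ is tight. Lenglart's inequality \citep[Lemma I.3.30]{JS} gives, for all $c,c'>0$,
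\[
\P(\Delta_N\ge c)\le\frac{c'}c+\P\Big(\int_0^T\Theta_t(\mathbf Z^N)\,dt\ge c'\Big),
\]
and the second assertion follows. Under \eqref{bounded}, the bound $|\rho-1|\le\overline f/\underline f$ implies
\[
\Theta_t(\mathbf Z^N)\le\Theta_t(\bar{\mathbf Z})+2\,(\overline f/\underline f)\,\lambda^*(t)\,\Delta_N(t).
\]
The third assertion then follows from \eqref{theta} and Gronwall's lemma.
\end{proof}

\section{Examples}\label{sec_ex}

\subsection{The existence criterion}

We take $X_0=0$ and $\gamma=0$. Let first $Y$ be a Brownian motion. For $f(y)=e^{y^4}$, we have $\E[f(Y_t)]=\infty$ for all $t>0$, and yet Corollary~\ref{cor_pos} applies. The finiteness of $\E[f(Y_t)|X_t=k]$ for a.e.\ $t$ with $j(t,k)>0$ is thus a conclusion of the theorem. For $f(y)=y_+$, the second item of Hypothesis~\ref{hyp_main} fails with $S=[T/2,T]$. Hence some bounded local intensity cannot be fitted.

Positivity of $f$ alone is not sufficient. Let $Y_t=Y_0+t$ with $Y_0$ uniform on $[-T,0]$, and let $f(y)=1/|y|$ for $y\ne0$ and $f(0)=1$. For any positive $a$, we have $\int_0^Ta(t)|t+Y_0|^{-1}dt=\infty$ whenever $-Y_0$ is a Lebesgue point of $a\wedge1$. So the first item of Hypothesis~\ref{hyp_main} fails.

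\subsection{The lognormal and square-root models}

The quantity $V$ involves the solution. The next result bounds it from estimates on the factor which do not depend on the default times.

\begin{prop}\label{prop_V}
Consider a solution of \eqref{sde}--\eqref{calib} such that, a.s., $\underline\eta_t\le f(Y_{t-})\le\overline\eta$ for all $t$ with $X_{t-}<M$. Assume that $\underline\eta_t$ and $\overline\eta\ge1$ are functions of $\xi$ with
\[
\E[\overline\eta^{\,M+1}]<\infty,\qquad\lim_{\varepsilon\to0}\ \sup_{t\le T}\P(\underline\eta_t\le\varepsilon)=0 .
\]
Then $\vartheta$ is bounded, and so $V<\infty$.
\end{prop}

\begin{proof}
We show by induction on $k<M$ that, for some constant $C$,
\[
\P(X_t=k\,|\,\xi)\le C\,\overline\eta^{\,k}p(t,k)\qquad\text{and}\qquad\ell(t,k)\le C\lambda(t,k).
\]
The constant may change from line to line, and the integrals below are absent when $k=0$. We have $\ind{X_0=k}\le C\,\P(X_0=k)$ a.s. By the compensation formula and the bounds at level $k-1$,
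\begin{align*}
\P(X_t=k\,|\,\xi)&\le\ind{X_0=k}+\overline\eta\int_0^t\ell(s,k-1)\P(X_s=k-1\,|\,\xi)\,ds\\
&\le C\,\overline\eta^{\,k}\Big(\P(X_0=k)+\int_0^tj(s,k-1)\,ds\Big).
\end{align*}
The last bracket equals $\P(\tau_k\le t)$, which is at most $p(t,k)\exp(\int_0^T\lambda^*ds)$ by \eqref{defp}. This is the first bound. When $p(t,k)>0$, it implies
\[
\P(\underline\eta_t\le\varepsilon\,|\,X_t=k)\le C\,\E\big[\overline\eta^{\,k}\ind{\underline\eta_t\le\varepsilon}\big]\le\tfrac12
\]
for some $\varepsilon>0$ independent of $t$. Hence $\E[f(Y_{t-})|X_{t-}=k]\ge\varepsilon/2$, which gives the second bound. Finally $\E[f(Y_{t-})^2|X_{t-}=k]\le C\,\E[\overline\eta^{\,k+2}]$, so $\vartheta(\cdot,k)$ is bounded.
\end{proof}

We apply this to the two factors simulated by \citet{ALL}, without their truncation. In both cases $Y_0$ is deterministic and $\beta,\sigma>0$.

\begin{enumerate}
\item In the model of \citet{AH}, let $Y$ be the logarithm of the factor. Then $f=\exp$ and
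\[
dY_t=-\big(\beta Y_t+\tfrac12\sigma^2\big)dt+\sigma\,dW_t+\log(1+\gamma)\,dX_t,\qquad\gamma\ge0 .
\]
Corollary~\ref{cor_pos} gives a unique solution. If $O$ is the Ornstein--Uhlenbeck process obtained by removing the jumps, then $e^{O_t}\le f(Y_{t-})\le(1+\gamma)^M\exp(\sup_{s\le T}|O_s|)$. Proposition~\ref{prop_V} applies for every local intensity.

\item In the model of \citet{LM}, $f(y)=y_+$ and
\[
dY_t=\beta\big(\lambda(t,X_t)-Y_t\big)dt+\sigma\sqrt{(Y_t)_+}\,dW_t,\qquad Y_0>0 .
\]
Assume that $0<\underline\lambda\le\lambda(t,k)\le\overline\lambda$ for $k<M$. Let $\underline Y$ and $\overline Y$ be the CIR processes obtained by replacing $\lambda$ with $\underline\lambda$ and $\overline\lambda$. Whatever the default process, the comparison theorem \citep[Theorem VI.1.1]{IW} gives $\underline Y\le Y\le\overline Y$ until $X$ reaches $M$. Since $\P(\underline Y_t=0)=0$ for all $t$, Hypothesis~\ref{hyp_main} holds, with no Feller condition. The variable $\sup_{t\le T}\overline Y_t$ has moments of all orders. The functions $t\mapsto\P(\underline Y_t\le\varepsilon)$ are upper semicontinuous and decrease to zero with $\varepsilon$, so they converge uniformly by Dini's theorem. Proposition~\ref{prop_V} applies again.
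\end{enumerate}

Both models are therefore well posed, and their particle systems satisfy the central limit theorem.

\section{Conclusion}

An SLI model is uniquely determined by its local intensity, whatever the factor. Hypothesis~\ref{hyp_main} describes exactly the factors which can be calibrated to every local intensity. The particle method converges as soon as the model exists, and it has Gaussian fluctuations of order $N^{-1/2}$ when $V<\infty$.

When Hypothesis~\ref{hyp_main} fails, we have not characterized the individual local intensities which can still be fitted, although uniqueness and Theorem~\ref{thm_chaos} apply to each of them. We have not studied the fluctuations when $V=\infty$, nor the error due to the time discretization of~$Y$.

\appendix

\section{Proof of Proposition~\ref{prop_cap}}\label{app_cap}

We fix $n$ and write $c=c_n\le n$. Every $\ell$ with $0\le\ell\le c$ is admissible, because $\int_0^T\ell\eta\,dt<\infty$ $\mu$-a.e.

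\medskip\noindent{\bf Step 1: an explicit scheme.}
For $m\ge1$, let $\eta^{(m)}=\eta\wedge m$ and $\delta=m^{-2}$. Set $v^{(m)}_t=1$ for $t\le0$, and define successively on intervals of length $\delta$
\[
\ell^{(m)}(t)=c(t)\wedge\frac{j(t)}{\langle\eta^{(m)}_tv^{(m)}_{t-\delta}\rangle},\qquad v^{(m)}_t=\exp\Big(-\int_0^t\ell^{(m)}\eta^{(m)}ds\Big).
\]
Let $g^{(m)}(t)=\langle\eta^{(m)}_tv^{(m)}_t\rangle$ and $J^{(m)}=\ell^{(m)}g^{(m)}$. Since $e^{-n/m}v^{(m)}_{t-\delta}\le v^{(m)}_t\le v^{(m)}_{t-\delta}$, we have
\begin{equation}\label{scheme}
\big(c\,g^{(m)}\big)\wedge\big(e^{-n/m}j\big)\le J^{(m)}\le j .
\end{equation}

\noindent{\bf Step 2: passage to the limit.}
Along a subsequence, $\ell^{(m)}/a$ converges weakly-$*$ in $L^\infty(0,T)$ to $\ell/a$, for some $\ell$ with $0\le\ell\le c$. Define $v,g,J$ by \eqref{vgJ}. In $\mu$-almost every scenario, $a\eta^{(m)}\to a\eta$ in $L^1(0,T)$. Hence $v^{(m)}_t\to v_t$ for all $t$, and then $a\eta^{(m)}v^{(m)}\to a\eta v$ in $L^1(0,T)$. It follows that, for every Borel set $S$,
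\[
\int_S\ell^{(m)}\eta^{(m)}v^{(m)}\,dt\to\int_S\ell\eta v\,dt .
\]
These integrals are bounded by $1$, so we may integrate with respect to $\mu$ and obtain $\int_SJ^{(m)}dt\to\int_SJ\,dt$. By Fatou's lemma, $\liminf_mg^{(m)}\ge g$. Using \eqref{scheme} and Fatou's lemma in time, we get $(cg)\wedge j\le J\le j$ a.e. As $J=\ell g\le cg$, this means that $J=(cg)\wedge j$ a.e.

Where $j>0$ and $g>0$, we thus have $0<\ell g<\infty$. Hence $g<\infty$ and $\ell=c\wedge(j/g)$ there. Where $j=0$, we have $\ell=c=0$. Where $g(t)=0$, we have $\eta_t=0$ $\mu$-a.e., because $v>0$ $\mu$-a.e. We can then reset $\ell(t)=c(t)$ without changing $v$, $g$ or $J$.\qed

\section{Proof of Lemma~\ref{lem_lan}}\label{app_lan}

We work under $\Q^{\otimes N}$. For a predictable field $u(t,k)$, we set
\[
u\cdot\tilde x=\sum_{i=1}^N\int_0^Tu(t,x^i_{t-})\,d\tilde x^i_t,\qquad[u]=\sum_{\rm jumps}u^2,\qquad|u|^2_N=\sum_k\int_0^Tu^2\lambda w\,dt .
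\]
These are the terminal values of a local martingale, of its quadratic variation and of its predictable variation. Formula \eqref{LN} becomes
\begin{equation}\label{LN2}
\log L_N=2\,y\cdot\tilde x-|y|_N^2+2\sum_{\rm jumps}\big(\log(1+y)-y\big).
\end{equation}
We compare $y$ with the predictable field
\[
\hat y=-\frac{\G_N(\kappa^r)}{2\sqrt N}=-\frac1{2\sqrt N}\sum_\alpha\G_N(\chi_\alpha)\,e_\alpha .
\]

\noindent{\bf Step 1: $|y-\hat y|_N$ is negligible.}
Both $y$ and $\kappa$ vanish where $j=0$, and $\lambda w=0$ a.s.\ there. Fix $(t,k)$ with $j>0$ and $\vartheta<\infty$. We have $w-n=p\sqrt N\,\G_N(\kappa)$, so
\[
y\sqrt w=(\sqrt n-\sqrt w)\ind{w>0}=-\G_N(\kappa)\,\frac{p\sqrt N}{\sqrt n+\sqrt w}\ind{w>0}.
\]
The factor which multiplies $-\G_N(\kappa)$ tends to $\sqrt p/2$ in probability, and it is bounded on $\{n\ge Np/2\}$. The variables $\G_N(\kappa)^2$ are uniformly integrable, since they converge in law and have the same mean $\vartheta/p$ as their limit. Moreover, $y^2w\le(w-n)^2/n$ on $\{n>0\}$, and $y=0$ on $\{n=0\}$. Conditioning on the levels of the particles therefore gives $\E[y^2w\,|\,n]\le\vartheta$. In particular, $\E[y^2w\ind{n<Np/2}]\to0$.

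These facts show that $\E[(y\sqrt w+\frac12\sqrt p\,\G_N(\kappa))^2]$ tends to zero and is bounded by $4\vartheta$. Since $V<\infty$, dominated convergence gives
\[
\E\sum_k\int_0^T\Big(y\sqrt w+\frac12\sqrt p\,\G_N(\kappa)\Big)^2\lambda\,dt\to0 .
\]
Next, for fixed $r$,
\[
\sum_k\int_0^T\Big(\hat y\sqrt w+\frac12\sqrt p\,\G_N(\kappa^r)\Big)^2\lambda\,dt\le\frac14\sup_{t,k}\G_N(\kappa^r)^2\ \sum_k\int_0^T\Big|\frac wN-p\Big|\,\lambda\,dt .
\]
The supremum is tight, and the last integral tends to zero in $L^1$ by the law of large numbers. By the triangle inequality, $|y-\hat y|_N$ is at most $\frac12\|\G_N(\kappa-\kappa^r)\|_\cH$ plus a term which tends to zero in probability as $N\to\infty$. As $\E\|\G_N(\kappa-\kappa^r)\|_\cH^2=\|\kappa-\kappa^r\|^2$, the claim follows.

\medskip\noindent{\bf Step 2: expansion of \eqref{LN2}.}
By Step 1 and Lenglart's inequality, $(y-\hat y)\cdot\tilde x$ and $[y-\hat y]$ are negligible. Let $Q=\frac14\sum_\alpha\G_N(\chi_\alpha)^2$. Its mean $\frac14\|\kappa^r\|^2$ is bounded in $N$ and $r$. The $e_\alpha$ have disjoint supports, and by the law of large numbers both $[e_\alpha]/N$ and $|e_\alpha|_N^2/N$ tend to $\|e_\alpha\|^2_\cH=1$. Thus $[\hat y]-Q$ and $|\hat y|_N^2-Q$ tend to zero in probability for fixed $r$. By the triangle inequality for $[\cdot]^{1/2}$ and $|\cdot|_N$, both $[y]-Q$ and $|y|_N^2-Q$ are negligible.

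The quantity $\max_{\rm jumps}|y|\le\sup|\hat y|+[y-\hat y]^{1/2}$ is negligible too. Since $2(\log(1+y)-y)=-y^2+O(|y|^3)$ near zero, the last term of \eqref{LN2} differs from $-Q$ by a negligible quantity. Hence $\log L_N-(2\,\hat y\cdot\tilde x-2Q)$ is negligible. It remains to note that $2\,\hat y\cdot\tilde x=-\sum_\alpha\G_N(\chi_\alpha)\G_N(Ie_\alpha)$.\qed

\end{document}
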